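# A short proof of the nearby special Lagrangian theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abouzaid and Imagi proved that, under suitable hypotheses on $\pi_1Q$, Floer-unobstructed special Lagrangians near a closed special Lagrangian $Q$ are unbranched. Their proof rests on a split-generation theorem for non-exact Lagrangians in the wrapped Fukaya category. We prove all parts of their theorem using only the Floer complex of two closed Lagrangians. By Stokes' theorem, the Floer complex of a steep graph has a Čech resolution, and this replaces the generation theorem. We also remove the characteristic-zero hypothesis from the last part of the theorem.

## 1. Introduction

We use the terminology of [AI]. Let $Y$ be a Kähler manifold of complex dimension $n$ with a nowhere-vanishing holomorphic $n$-form $\Omega$. A *Lagrangian* is a Lagrangian immersion $\hat L\to Y$, with image $L$, whose only self-intersections are transverse double points. It is *irreducibly immersed* if $\hat L$ is connected. It is *special of phase $\theta$* if $e^{-i\theta/2}\Omega$ restricts to a real volume form. The phase is $0$ unless stated otherwise.

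Fix a closed connected embedded special Lagrangian $Q\subset Y$ and a Weinstein neighbourhood $X$, identified with a compact disc sub-bundle of $T^*Q$. The *degree* of a closed special Lagrangian $L\subset X$ is the degree of the projection $\hat L\to Q$. We call $L$ *unbranched* if this projection is a covering map. We call $L$ *unobstructed* if, over some Novikov field $\Lambda$, it carries a non-zero filtered local system $E$ of finite rank with a bounding cochain.

**Theorem.** *Below, $L$ denotes a closed, irreducibly immersed, unobstructed special Lagrangian in $X$.*

1. *If $\pi_1Q$ is finite and $L$ has any phase $\theta$, then $\theta\in2\pi\mathbb Z$ and $L=Q$.*
2. *If $\pi_1Q$ is virtually abelian, there is a neighbourhood $U$ of $Q$ such that every $L\subset U$ is unbranched. If $\pi_1Q$ is abelian, every $L\subset U$ is a $C^1$ perturbation of $Q$, that is, the graph of a closed $1$-form.*
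3. *If $\pi_1Q$ has no non-abelian free subgroup, then for every $R>0$ there is a neighbourhood $U$ of $Q$ such that every $L\subset U$ of degree at most $R$, with $\operatorname{rank}E\le R$, is unbranched. The field $\Lambda$ may have any characteristic.*

**Previous results.** Parts 1 and 2 are Theorem 1.4(i),(ii) of Abouzaid–Imagi [AI]. Their parts (iii) and (iv) are the two special cases of part 3 in which $\pi_1Q$ is virtually solvable or $\Lambda$ has characteristic zero. Earlier, Tsai and Wang [TW] proved local uniqueness without Floer theory when $Y$ is Ricci-flat and $Q$ is Ricci-positive.

The proof in [AI] is the only one we know of. It attaches a representation of $\pi_1Q$ to $L$, extracts a character, realises the character by a special Lagrangian graph, and applies Thomas–Yau uniqueness [TY, Im]. We keep this outline. To pass from the representation back to Floer cohomology, [AI] construct a non-exact wrapped Fukaya category and show that a cotangent fibre split-generates its closed objects. This uses Lefschetz fibrations, Dehn twist exact sequences and a non-exact Viterbo functor.

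**What is new.**

- The categorical argument is replaced by Lemma 2 and a Čech complex. We use no Fukaya category, no non-compact Lagrangian, and no product, unit or duality in Floer cohomology.
- We do not need the representation to lie in a single degree, which is the key lemma of [AI].
- One finite cover of $Q$ serves for all $L$. No elliptic estimates uniform in the cover, and no bounds on indices of subgroups, are needed.
- Part 3 holds in every characteristic; compare [AI, §3.6].

**Borrowed ideas.** For exact Lagrangians, relatives of our spectral sequence are due to Fukaya–Seidel–Smith [FSS] and Kragh [Kr]; see also [Vi, AGV] for sheaf and descent properties of Floer cohomology. Kragh uses a linking argument, similar to Lemma 2, to bound areas from below. Holomorphic projections near a hypersurface are used as barriers in [GPS]. Proposition 4 uses Fukaya's trick [Fu, Ab]. The perturbation in Lemma 6 is Yang Li's [Li].

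Apart from the Floer theory in §2 and textbook facts, we cite only McLean's deformation theorem and the Tits alternative.

## 2. The Floer theory used

Write $\lambda=p\,dq$ and $\omega=d\lambda$, and let $\bar x\in Q$ be the projection of $x\in T^*Q$. The field $\Lambda$ is complete for a valuation $v$ with $v(T^a)=a$, and we put $|\cdot|=e^{-v}$. Extending scalars to a completed algebraic closure, we assume $\Lambda$ is algebraically closed. A filtered local system has ultrametrically normed fibres and isometric parallel transport. As in [AI], relative spin structures have background class $w_2(Q)$.

**Degrees.** A grading of a Lagrangian $K\subset X$ is a continuous real function $\vartheta_K$ such that $e^{-i\vartheta_K}\Omega|_K$ is real. A transverse intersection point $x$ of graded Lagrangians $K,L$ has integer degree
$$\mu(x)=\frac1\pi\big(a_1+\dots+a_n+\vartheta_K(x)-\vartheta_L(x)\big),\qquad a_j\in(0,\pi),\tag{1}$$
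where the $a_j$ are the characteristic angles from $T_xK$ to $T_xL$. Gradings and degrees extend to $T^*Q$, which deformation retracts onto $X$. Up to a global sign, $(-1)^{\mu(x)}$ is the intersection sign.

For a closed $1$-form $\alpha$, let $\Gamma_\alpha$ be its graph, graded by deformation from $\vartheta_Q=0$. Call $\alpha$ *generic* if $\Gamma_\alpha$ is transverse to $L$ and misses its double points. The points of $\Gamma_\alpha\cap L$ are then called *generators*. Generic forms are $C^\infty$-dense in each cohomology class. A function is generic if its differential is.

**Strips.** A metric on $Q$ defines the Sasaki almost complex structure on $T^*Q$, which sends vertical vectors to the corresponding horizontal ones. It is compatible with $\omega$ and makes $|p|^2$ plurisubharmonic. We allow any $\omega$-tame $J$ that is Sasaki outside a compact set. Gromov compactness then holds. There are no non-constant holomorphic spheres, and graphs bound no non-constant holomorphic discs.

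A *strip from $x$ to $y$* is a $J$-holomorphic disc $u$ whose oriented boundary runs from $x$ to $y$ along a graph and returns along $L$. We allow disc bubbles, corners at double points of $L$, and finite concatenations. Let $\partial u$ be the path from $\bar x$ to $\bar y$ in $Q$ obtained by projecting the graph side.

The statement of the Theorem presupposes the Floer theory of Fukaya–Oh–Ohta–Ono [FOOO1], extended to immersions in [AJ] and to arbitrary ground fields in [FOOO3], with local systems inserted. We take the same foundations as [AI]. As in [Fu], the constructions need only tameness of $J$. Unobstructedness does not depend on $J$, and by the maximum principle [AS, Lemma 7.2] it is the same in $X$ and in $T^*Q$. Fix $J$, a grading of $L$, the local system $E$ and a bounding cochain. We use three standard properties.

**(F1) The complex** [FOOO1, §3.7; AJ, §13]. Let $\alpha$ be generic and let $\sigma_0$ be a rank-one filtered local system on $Q$. There is a cochain complex
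$$CF(\alpha,\sigma_0;J)=\bigoplus_{x\in\Gamma_\alpha\cap L}(\sigma_0)_{\bar x}\otimes E_x,$$
with $x$ in degree $\mu(x)$. We give it the maximum norm. Its differential is a convergent sum
$$\sum_u T^{\int u^*\omega}\,\sigma_0(\partial u)\otimes m_u\tag{2}$$
over the homotopy classes that contain strips. Here $\sigma_0(\partial u)$ is parallel transport, and $m_u:E_x\to E_y$ combines the virtual count, the transport of $E$ and the insertions of the bounding cochain.

**(F2) Continuation** [FOOO1, §5.3; FOOO2; AJ, §13]. If $\alpha$ and $\alpha+df$ are generic, there are mutually homotopy-inverse chain maps between their complexes, each of norm at most $e^{\max|f|}$. These maps and the two homotopies are sums over strips whose graph side moves through the graphs $\Gamma_{\alpha+s\,df}$, $0\le s\le1$.

The norm bound is the usual energy estimate. A continuation strip, along which $s$ is monotone, is weighted by $T^e$ with $e=\int u^*\omega+\int_{\partial u}f\,ds\ge-\max|f|$.

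**(F3) Naturality.** Since discs lift to covers, all data pull back along a finite cover $P\to Q$ to the preimage $L_P\subset T^*P$, with the same $m_u$. Properties (F1) and (F2) hold there.

The data can also be transported by a diffeomorphism. Suppose $\Psi$ is compactly supported, is the identity near $L$, is isotopic to the identity through such diffeomorphisms, and takes $\Gamma_\alpha$ to $\Gamma_{\alpha'}$. If $\Psi_*J$ is tame, then $u\mapsto\Psi\circ u$ identifies the moduli spaces for $(\alpha,J)$ and $(\alpha',\Psi_*J)$, and we may take $m_{\Psi\circ u}=m_u$.

*Remark.* The constructions proceed by induction on energy, with algebraic corrections [FOOO1, §7.2]. The equations for the corrections split according to $x$, $y$ and the homotopy class of $\partial u$. One takes the zero correction in every component containing no concatenation of strips. This is why we count concatenations as strips.

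## 3. A cover of $Q$

Given sets $B_i$ and a non-empty index set $I$, write $B_I=\bigcap_{i\in I}B_i$.

**Lemma 1.** *There are a metric $g$ on $Q$ and closed balls $B_1,\dots,B_N$, with boundaries $\Sigma_i$, such that:*

- *(a) The interiors of the $B_i$ cover $Q$. Each non-empty $B_I$ is contractible and has non-empty contractible interior.*
- *(b) Each $\Sigma_i$ has a collar $\Sigma_i\times(-\epsilon,\epsilon)$ on which $g$ is a product. We write $h_i$ for the outward collar coordinate and $\partial_i=\partial/\partial h_i$.*
- *(c) There is a Morse function $\varphi_0$ on $Q$ with $\partial_i\varphi_0>1$ on $\Sigma_i$ for all $i$.*
- *(d) For each $q\in\operatorname{int}B_I$ there is a function $\psi$ on $Q$ with $\partial_i\psi>0$ on $\Sigma_i$ for $i\in I$, whose only critical point in $\bigcup_{i\in I}B_i$ is a non-degenerate minimum at $q$.*

*Proof.* Take any metric $g_0$. Choose $r$ so small that, for every $q$, the balls about $q$ of radius at most $4r$ are convex and $f_q=\operatorname{dist}(q,\cdot)^2$ is smooth and convex on them. Cover $Q$ by the interiors of balls $B_i$ with centres $q_i$ and radii $r_i<r$. By Sard's theorem we may choose the radii so that the $\Sigma_i$ are in general position. This gives (a). Let $h_i:Q\to\mathbb R$ equal $f_{q_i}-r_i^2$ near $B_i$ and be positive outside $B_i$.

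By general position and a partition of unity, for small $\epsilon_0$ there are vector fields $Z_i$ with $Z_ih_j=\delta_{ij}$ on $\{|h_j|\le3\epsilon_0\}$ for all $i,j$. Let $\Phi_i^t$ be their flows, and define
$$F:Q\times\mathbb R^N\to Q,\qquad F(z,s)=\Phi_1^{s_1}\cdots\Phi_N^{s_N}(z).$$
Choose a smooth function $\tau$ supported in $(-\epsilon_0,\epsilon_0)$, with $|\tau|\le\epsilon_0$ and $\tau(t)=t$ on some interval $(-\epsilon,\epsilon)$. Embed $Q$ in $Q\times\mathbb R^N$ by sending $q$ to the unique $(z,s)$ with
$$s_j=\tau(h_j(q))\ \text{ for all }j,\qquad F(z,s)=q.$$

If all $|s_j|\le\epsilon_0$, then $\tau(h_j(F(z,s)))=\tau(h_j(z)+s_j)$. Indeed, the arguments agree when $|h_j(z)|\le2\epsilon_0$, and otherwise both sides vanish. So the image of the embedding is
$$\{(z,s):\ s_j=\tau(h_j(z)+s_j)\text{ for all }j\}.$$
On $\{|h_i|<\epsilon\}\subset Q$ we have $s_i=h_i$, and this set has image
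$$\{(z,s):\ |s_i|<\epsilon,\ \ h_i(z)=0,\ \ s_j=\tau(h_j(z)+s_j)\text{ for }j\ne i\}.$$
This is a product with the $s_i$-interval. Hence the metric $g$ induced by $g_0+\sum ds_j^2$ satisfies (b), and $\partial_is_j=\delta_{ij}$. A small Morse perturbation of $2\sum_js_j$ gives (c).

For (d), choose a non-decreasing function $\rho$ with $\rho'(0)>0$ and with $\rho'$ supported in $(-\epsilon',\epsilon')$, where $\epsilon'<\epsilon$ and $h_i(q)<-\epsilon'$ for all $i\in I$. Near $\bigcup_{i\in I}B_i$ put
$$\psi=f_q+M\sum_{i\in I}\rho(h_i),$$
and extend it to $Q$. Since $\partial_i\rho(h_j)=0$ for $j\neq i$, we have $\partial_i\psi>0$ on $\Sigma_i$ for large $M$. Along a $g_0$-geodesic leaving $q$, the function $f_q$ has positive derivative. Each $\rho(h_i)$ has non-negative derivative, because the convex function $f_{q_i}$ is increasing wherever it exceeds its initial value. Finally, $\psi-f_q$ is constant near $q$. ∎

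Fix these data, which depend only on $Q$. From now on $J$ is the Sasaki structure of $g$, and $D_\delta=\{|p|_g\le\delta\}$.

## 4. The Čech resolution

In this section $L\subset D_\delta$ is any closed graded unobstructed Lagrangian, of degree $d$ over $Q$. It need not be special. Call a function $\varphi$ *steep along $\Sigma_i$* if $\partial_i\varphi>\delta$ on $\Sigma_i$. This condition is open and convex.

**Lemma 2.** *Let $u$ be a strip from $x$ to $y$. Suppose its graph side lies on, or moves through, graphs $\Gamma_{d\varphi_s}$, where $(\varphi_s)$ is a compact family of functions steep along $\Sigma_i$. If $\bar y\in B_i$, then $\bar x\in B_i$, and $\partial u$ is homotopic rel endpoints to a path in $B_i$.*

*Proof.* Choose $\eta\in(0,\epsilon)$ so that $\partial_i\varphi_s>\delta+\eta$ on the thin collar $\{|h_i|\le\eta\}$ for all $s$. Over this collar put $\xi=p(\partial_i)$. Then $\xi\le\delta$ on $L$, while $\xi>\delta+\eta$ on the graphs. In particular no generator lies over the thin collar. Since $g$ is a product there, the function $\xi+\sqrt{-1}\,h_i$ is $J$-holomorphic.

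Lift $u$ to the cotangent bundle of the universal cover $\tilde Q$, keeping the names $u,x,y$. Let $\tilde B$ be the lift of $B_i$ containing $\bar y$. Choose a smooth $\chi:\tilde Q\to[0,1]$ that is a non-decreasing function of $h_i$ on the thin collar of $\partial\tilde B$, equals $0$ on the rest of $\tilde B$, and equals $1$ elsewhere. Choose a non-decreasing $\beta$ with $\beta=0$ on $(-\infty,\delta]$ and $\beta=1$ on $[\delta+\eta,\infty)$.

The $1$-form $\zeta=\beta(\xi)\,d\chi$ vanishes at points of $L$ and equals $d\chi$ at points of the graphs. Its derivative $\beta'\chi'\,d\xi\wedge dh_i$ is non-negative on $J$-holomorphic curves. By Stokes' theorem,
$$0\le\int u^*d\zeta=\chi(\bar y)-\chi(\bar x)=-\chi(\bar x).$$
So $\bar x\in\tilde B$, which gives both claims. ∎

For generic $\varphi$, write $C(\varphi)$ for the complex of $d\varphi$ with trivial $\sigma_0$. Suppose $\varphi$ is steep along $\Sigma_i$ for all $i\in I$. By Lemma 2, the generators not lying over $B_I$ span a subcomplex. Let $C_I(\varphi)$ be the quotient, which is spanned by the generators over $B_I$.

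If $\varphi'$ is another such function, Lemma 2 shows that the maps and homotopies of (F2) preserve these subcomplexes. They therefore induce homotopy-inverse maps
$$C_I(\varphi)\rightleftarrows C_I(\varphi')\qquad\text{of norm at most }e^{\max|\varphi-\varphi'|}.\tag{3}$$
If $I\subset K$ and both functions are steep for all indices in $K$, these maps commute with the projections $C_I\to C_K$.

**Proposition 3.** *Let $\varphi$ be generic and steep along every $\Sigma_i$. Whenever $I\subset K$ and $B_K\ne\emptyset$, the projection $C_I(\varphi)\to C_K(\varphi)$ is a quasi-isomorphism. Hence there is a graded local system $\mathcal V$ on $Q$ with*
$$\mathcal V(\operatorname{int}B_I)=H^*C_I(\varphi),$$
*independent of $\varphi$ up to isomorphism. Its monodromy representation $V=\bigoplus_kV^k$ has the following properties.*

- *(a) Every eigenvalue $z$ of $\gamma\in\pi_1Q$ on $V$ satisfies $|v(z)|\le A_\gamma\delta$, where $A_\gamma$ is independent of $L$, its Floer data, $\Lambda$ and $\delta$.*
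- *(b) Let $q$ be a regular value of $\hat L\to Q$ that lies under no double point and has $m$ preimages. Then $\dim V\le m\operatorname{rank}E$.*
- *(c) The Euler characteristic of $V$ is $\pm d\operatorname{rank}E$.*

*Proof.* For each non-empty $B_K$, fix a function $\psi_K$ as in Lemma 1(d). Multiply it by a large constant, so that $\partial_i\psi_K>1$ on $\Sigma_i$ for $i\in K$, and $|d\psi_K|>1$ on $\bigcup_{i\in K}B_i\setminus\operatorname{int}B_K$. These choices do not involve $L$.

Let $\varphi'$ be a small generic perturbation of $\delta\psi_K$. It is steep for all indices in $K$. It has no generator over $B_I\setminus B_K$, because $|d\varphi'|>\delta$ there. So $C_I(\varphi')=C_K(\varphi')$, and on cohomology the projection factors as
$$H^*C_I(\varphi)\cong H^*C_I(\varphi')=H^*C_K(\varphi')\cong H^*C_K(\varphi).\tag{4}$$
Now glue the constant local systems $H^*C_{\{i\}}(\varphi)$ on the sets $\operatorname{int}B_i$ through the isomorphisms to $H^*C_{\{i,j\}}(\varphi)$. The cocycle condition holds because projections compose. This defines $\mathcal V$, and (3) shows that it is independent of $\varphi$.

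(a) Take $\varphi$ close to $\delta\varphi_0$. Then $\max|\varphi-\varphi'|\le A\delta$, where $A=1+\max_K\max|\varphi_0-\psi_K|$. Give the cohomology groups their quotient norms. These are true norms, since the complexes are finite-dimensional and $\Lambda$ is complete. Each projection has norm at most $1$. By (3) and (4), its inverse on cohomology has norm at most $e^{2A\delta}$. If $\gamma$ is represented by a cyclic chain of $\ell$ overlapping balls, then $\gamma$ and $\gamma^{-1}$ act with norm at most $e^{2\ell A\delta}$. Take $A_\gamma=2\ell A$.

(b), (c) Choose $i$ with $q\in\operatorname{int}B_i$, and let $\psi$ be given by Lemma 1(d) for $q$ and $\{i\}$. As $t\to\infty$, the part of $\Gamma_{t\,d\psi}\cap D_{2\delta}$ over $B_i$ converges smoothly to the disc $T_q^*Q\cap D_{2\delta}$. For large $t$, a small generic perturbation $\varphi'$ of $t\psi$ is therefore steep along $\Sigma_i$ and has exactly $m$ generators over $B_i$, with signed count $\pm d$. By (3), $V\cong H^*C_{\{i\}}(\varphi')$. ∎

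Now let $P\to Q$ be a connected finite cover, and fix a norm on $H^1(P;\mathbb R)$. A character $\sigma:\pi_1P\to\Lambda^*$ defines a rank-one local system, also written $\sigma$, and a class $v\circ\sigma\in H^1(P;\mathbb R)$.

**Proposition 4.** *There is $\epsilon_P>0$, independent of $L$, its Floer data and $\Lambda$, with the following property. Let $\sigma$ be a character and $c=v\circ\sigma$. Assume that either $c=0$, or both $\delta<\epsilon_P$ and $\|c\|<\epsilon_P$. Then there is a spectral sequence*
$$E_2^{j,k}=H^j(P;\sigma\otimes\mathcal V^k)\ \Longrightarrow\ H^{j+k}CF(\alpha',\sigma_0;J'),$$
*where the right side is a Floer complex of $L_P$ for some generic $\alpha'$ of class $c$, some $\sigma_0$ and some $J'$.*

*Proof. Step 1: realising $\sigma$ by a graph.* We find a generic $\varphi$ on $Q$, steep along every $\Sigma_i$, and a complex $C^\sigma=CF(\alpha',\sigma_0;J')$ with the following description. Its generators are those of the pull-back of $d\varphi$ to $P$, and its differential is
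$$\sum_uT^{\int u^*\omega}\,\sigma(\partial u)\otimes m_u,\tag{5}$$
summed over $J$-holomorphic strips for $\Gamma_{d\varphi}$ and $L_P$.

If $c=0$, then $\sigma$ is filtered, and we take $\varphi$ close to $\delta\varphi_0$ and $(\alpha',\sigma_0,J')=(d\varphi,\sigma,J)$.

Otherwise, let $W\subset P$ be a union of small disjoint open balls about the critical points of $\varphi_0$. Choose closed forms $\alpha_c$ of class $c$, depending linearly on $c$ and vanishing on $W$. Choose $r\in(0,1)$ with $|d\varphi_0|>2r$ outside $W$. Let $\kappa$ be a function compactly supported in $(r,\infty)$ and equal to $1$ on $[2r,1+\max|d\varphi_0|]$. Put
$$\Psi(q,p)=\big(q,\ p+\kappa(|p|)\,\alpha_c(q)\big).$$
As $c\to0$, this map tends to the identity in $C^1$, with fixed compact support. So there is $\epsilon_P\in(0,r)$, chosen without reference to $L$, such that for $\|c\|<\epsilon_P$ the map $\Psi$ is a diffeomorphism and $J'=\Psi_*J$ is tame.

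Since $\delta<r$, the map $\Psi$ is the identity near $L_P$. A generic $\varphi$ close to $\varphi_0$ is steep along every $\Sigma_i$, and $\Psi(\Gamma_{d\varphi})=\Gamma_{\alpha'}$ for $\alpha'=d\varphi+\alpha_c$. Generators and their degrees are unchanged. Since $\Psi^*\lambda=\lambda+\kappa\,\alpha_c$, Stokes' theorem gives
$$\int(\Psi\circ u)^*\omega=\int u^*\omega+\int_{\partial u}\alpha_c .$$
Let $\sigma_0$ be $\sigma$ with its parallel transport multiplied by $T^{-\int\alpha_c}$. Its holonomy has valuation zero, so it is a filtered local system. Now (F3) and (2) give (5).

*Step 2: the resolution.* Cover $P$ by all lifts of the balls, again denoted $B_i$. Each non-empty intersection of them is a lift of an intersection in $Q$. By Lemma 2 and (5), the generators over $B_I$ span a quotient complex $C_I^\sigma$ of $C^\sigma$. The sequence
$$0\to C^\sigma\to\bigoplus_{|I|=1}C^\sigma_I\to\bigoplus_{|I|=2}C^\sigma_I\to\cdots,$$
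formed from alternating sums of projections, is exact. Indeed, it is a direct sum over generators $x$, and the summand for $x$ is the augmented cochain complex of the simplex with vertices $\{i:\bar x\in B_i\}$.

By Lemma 2, every path $\partial u$ that contributes to $C_I^\sigma$ is homotopic rel endpoints into a ball containing $B_I$. On that ball both $\sigma$ and the covering are trivial. Hence $C^\sigma_I$ is the tensor product of the line $\sigma(B_I)$ with the corresponding quotient of $C(\varphi)$. In the spectral sequence of the resolution, the first page is therefore the Čech complex of $\sigma\otimes\mathcal V$ for a good cover. ∎

## 5. Three lemmas

**Lemma 5.** *Let $L\subset X$ be a closed special Lagrangian of phase $\theta$. Then $\theta\in2\pi\mathbb Z$, so $L$ is also special of phase $0$. Oriented by $\Omega$, it has degree $d>0$. Some regular value of $\hat L\to Q$, lying under no double point, has at most $A_0d$ preimages, where $A_0$ is independent of $L$.*

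*Proof.* Since $X$ deformation retracts onto $Q$, we have $[L]=d[Q]$ in $H_n(X)$. With $L$ oriented by $e^{-i\theta/2}\Omega$,
$$0<\int_{\hat L}e^{-i\theta/2}\Omega=d\,e^{-i\theta/2}\int_Q\Omega .$$
This gives $\theta\in2\pi\mathbb Z$, and the same identity with $\theta=0$ gives $d>0$.

Let $\Omega_Q$ be the pull-back of $\Omega|_Q$ to $X$. The form $\Omega$ is non-zero on every Lagrangian plane, and $X$ is compact. So $|\Omega_Q|\le A_0|\Omega|$ on all Lagrangian planes, for some $A_0$. If $m(q)$ is the number of preimages of $q$, the area formula gives
$$\int_Q m\,\Omega=\int_{\hat L}|\Omega_Q|\le A_0\int_{\hat L}\Omega=A_0d\int_Q\Omega .$$
Thus $m\le A_0d$ on a set of positive measure, and Sard's theorem finishes the proof. ∎

From now on $L$ is closed, irreducibly immersed and special. Changing its grading only shifts degrees, so we take $\vartheta_L=0$. Let $X_P\subset T^*P$ be the preimage of $X$.

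**Lemma 6.** *Let $P\to Q$ be a connected finite cover, and let $\Gamma_\alpha\subset\operatorname{int}X_P$ be a graph with $\vartheta=0$. Suppose that every generic form cohomologous to $\alpha$ has a generator of degree $\le0$, or that every such form has a generator of degree $\ge n$. Then $L$ is unbranched and is the image of $\Gamma_\alpha$.*

*Proof.* We first show that $\Gamma_\alpha\subset L_P$, following [Li]. If not, there is a non-empty open set $O\subset P$ over whose closure $\Gamma_\alpha$ misses $L_P$. Give $P\cong\Gamma_\alpha$ the metric induced by the Kähler metric, and write $\Omega|_{\Gamma_\alpha}=w\,\mathrm{vol}$ with $w>0$.

Choose a function $k$ with $k=1$ outside $O$ and $\int_Pkw\,\mathrm{vol}=0$. Since $P$ is connected, we can solve $d^*(w\,df)=wk$. The linearisation of the Lagrangian angle at a special Lagrangian is $f\mapsto\pm w^{-1}d^*(w\,df)$; see [Jo, §2] or [Li]. So, after replacing $f$ by $-f$ if necessary, $\Gamma_{\alpha+t\,df}$ has angle $tk+O(t^2)$.

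For small $t\neq0$, this graph still misses $L_P$ over $\bar O$, and outside $O$ its angle has the sign of $t$. Both properties survive a small generic exact perturbation. By (1), for $t>0$ all generators have degree $>0$, and for $t<0$ all have degree $<n$. This contradicts the hypothesis, so $\Gamma_\alpha\subset L_P$.

Near any point of $\Gamma_\alpha$, the set $L_P$ is one sheet or two transverse sheets. The tangent space of $\Gamma_\alpha$ lies in the union of their tangent spaces, so it equals one of them. Then $\Gamma_\alpha$ is transverse to the other sheet, if there is one, and so it coincides locally with the first. Thus the map $P\cong\Gamma_\alpha\to L$ lifts to a local diffeomorphism $P\to\hat L$. This is onto, because $P$ is compact and $\hat L$ is connected. Its composite with $\hat L\to Q$ is the covering $P\to Q$. Hence $\hat L\to Q$ is a local diffeomorphism, and so a finite covering. ∎

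The Tits alternative [Ti, Corollary 1] states that a finitely generated linear group, over a field of any characteristic, either contains a non-abelian free subgroup or is virtually solvable. In the second case the identity component of its Zariski closure is solvable. By the Lie–Kolchin theorem, a finite-index subgroup is then triangularisable over the algebraic closure.

**Lemma 7.** *Let $G$ be a finitely generated group with no non-abelian free subgroup, and let $m\ge1$. There is a finite-index subgroup $H\subset G$ that has a common eigenvector in every non-zero representation of $G$ of dimension at most $m$, over every algebraically closed field.*

*Proof.* By intersecting subgroups, it suffices to treat dimension exactly $m$. Let $G\to GL_m(S)$ be the universal representation. The commutative ring $S$ is generated by the matrix entries of finitely many generators of $G$ and their inverses, subject to the relations of $G$. It is Noetherian, so it has finitely many minimal primes $\mathfrak p$.

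Free subgroups of a quotient of $G$ lift to $G$. So for each $\mathfrak p$, a finite-index subgroup $H_{\mathfrak p}\subset G$ is triangularisable over the algebraic closure of the fraction field of $S/\mathfrak p$. Put $H=\bigcap_{\mathfrak p}H_{\mathfrak p}$. The matrix identities
$$(g_1-1)\cdots(g_m-1)=0,\qquad g_1,\dots,g_m\in[H,H],$$
hold over every $S/\mathfrak p$. Any homomorphism from $S$ to a field factors through some $S/\mathfrak p$. So the identities hold in every $m$-dimensional representation over a field.

In such a representation, take a longest non-zero product of operators $g-1$ with $g\in[H,H]$, possibly the empty product. Its image is fixed by $[H,H]$. So the fixed space of $[H,H]$ is non-zero. The group $H$ acts on it by commuting operators, which have a common eigenvector. ∎

## 6. Proof of the Theorem

**The cover.** Choose a connected finite cover $P\to Q$ as follows.

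- In part 1, $P$ is the universal cover.
- In part 2, $\pi_1P$ is abelian, and $P=Q$ if $\pi_1Q$ is abelian.
- In part 3, $\pi_1P$ is the subgroup of Lemma 7 for $m=\lceil A_0R^2\rceil$.

Fix generators $\gamma_1,\dots,\gamma_l$ of $\pi_1P$. Put $\|c\|=\max_j|c(\gamma_j)|$ and $A_P=\max_jA_{\gamma_j}$.

**The neighbourhood.** McLean's theorem [Mc], in the form given in [Jo, §2], provides $\epsilon'_P>0$ with the following property. Every class $c\in H^1(P;\mathbb R)$ with $\|c\|<\epsilon'_P$ contains a closed form whose graph lies in $\operatorname{int}X_P$ and has $\vartheta=0$. For $c=0$ we take the zero form.

In part 1, choose $\delta$ with $X\subset D_\delta$. In parts 2 and 3, choose $\delta>0$ with
$$\delta<\epsilon_P,\qquad A_P\delta<\min(\epsilon_P,\epsilon_P').$$
Put $U=X\cap D_\delta$. None of these choices depends on $L$ or $\Lambda$.

**The character.** Let $L\subset U$ be as in the Theorem. Lemma 5 proves the claim about $\theta$ in part 1. By Lemma 5 and Proposition 3, $V\ne0$, and in part 3 we have $\dim V\le A_0R^2$. In all three parts, therefore, $\pi_1P$ has a common eigenvector in each non-zero $V^k$ and in its dual.

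Let $k_-\le k_+$ be the lowest and highest degrees in which $V$ is non-zero.

- If $k_-\le0$, an eigenvector in $V^{k_-}$ gives a character $\sigma$ such that $\sigma\otimes V^{k_-}$ has a non-zero $\pi_1P$-invariant vector. So $H^0(P;\sigma\otimes\mathcal V^{k_-})\neq0$.
- Otherwise $k_+>0$. An eigenvector in the dual of $V^{k_+}$ gives a character $\sigma$ such that $(\sigma\otimes V^{k_+})^*$ has a non-zero invariant vector. Poincaré duality on the oriented manifold $P$ gives $H^n(P;\sigma\otimes\mathcal V^{k_+})\ne0$.

In both cases $\sigma(\gamma)^{-1}$ is an eigenvalue of $\gamma$ on $V$. By Proposition 3(a), the class $c=v\circ\sigma$ satisfies $\|c\|\le A_P\delta$. In part 1 it is zero. So both Proposition 4 and McLean's theorem apply to $c$.

**Conclusion.** The $E_2$ page of Proposition 4 is supported in the rectangle $[0,n]\times[k_-,k_+]$. No differential enters or leaves the corners $(0,k_-)$ and $(n,k_+)$. Hence the Floer cohomology is non-zero in degree $k_-\le0$ in the first case, and in degree $n+k_+\ge n$ in the second. By (F2), every generic form of class $c$ has a generator of that degree.

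Apply Lemma 6 to McLean's graph of class $c$. It shows that $L$ is unbranched and is the image of this graph. If $P=Q$, then $L$ is the graph itself. In part 1 the graph is the zero section, so $L=Q$. ∎
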